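\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\AVR}{\operatorname{AVR}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Minkowski and isoperimetric inequalities in multi-Taub--NUT spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C25; 53E10; 49Q20}
\keywords{Minkowski inequality, isoperimetric inequality, gravitational instanton, inverse mean curvature flow}

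\begin{abstract}
We prove a sharp Minkowski inequality for circle invariant, outward minimizing hypersurfaces in every multi-Taub--NUT space. We also prove a sharp isoperimetric inequality in these spaces, for invariant domains of any volume and for arbitrary domains above an explicit volume. Both bounds depend only on the number of centers. Equality occurs only for the geodesic balls about the nut of the Taub--NUT space, whose boundaries are not umbilical.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Minkowski's inequality bounds the total mean curvature of a closed convex hypersurface $\Sigma\subset\R^{n+1}$ from below by its area:
\begin{equation}\label{classical}
\int_\Sigma H\,d\mu\ge n\,\omega_n^{\frac1n}|\Sigma|^{\frac{n-1}{n}},
\end{equation}
where $\omega_n=|\mathbb S^n|$. The inverse mean curvature flow (IMCF) extends it to star-shaped mean convex hypersurfaces \cite{GL}. By an argument of Huisken based on the weak flow of \cite{HI}, it also holds for outward minimizing ones. Here the boundary of a bounded domain $\Omega$ is \emph{outward minimizing} if no bounded set containing $\Omega$ has smaller perimeter. In $\R^3$ all such hypotheses were recently removed, with $|H|$ in place of $H$ \cite{FM,LL}. Sharp inequalities of this type are also known in the Schwarzschild and anti-de Sitter--Schwarzschild manifolds \cite{BHW,Wei} and in a class of warped cylinders \cite{PY}.

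For a complete manifold with nonnegative Ricci curvature, the sharp constants in \eqref{classical} and in the isoperimetric inequality are given by the asymptotic volume ratio $\AVR$.

\begin{thmA}[\cite{BFM}]
Let $M^{n+1}$, $n\ge2$, be complete with $Ric\ge0$ and $\AVR>0$. Every bounded domain with smooth outward minimizing boundary $\Sigma$ satisfies
\[
\int_\Sigma H\,d\mu\ge n(\AVR\cdot\,\omega_n)^{\frac1n}|\Sigma|^{\frac{n-1}{n}}.
\]
\end{thmA}

\begin{thmB}[\cite{Br}]
Let $M^{n+1}$ be complete and noncompact with $Ric\ge0$. Every bounded domain $\Omega$ with smooth boundary satisfies
\[
|\partial\Omega|^{n+1}\ge (n+1)^n\,\omega_n\AVR\cdot\Vol(\Omega)^n .
\]
\end{thmB}

Both bounds are void when $\AVR=0$. This is the case for the asymptotically locally flat (ALF) gravitational instantons, which are Ricci flat four-manifolds of cubic volume growth. Akbar and Gibbons \cite{AG} observed that the Euclidean isoperimetric inequality is reversed on the centered balls of the Taub--NUT space. To our knowledge, it has remained open what replaces Theorems A and B on a non-flat ALF instanton. One difficulty is that the natural candidates for equality are Berger spheres. These are not umbilical, so the inequality $|h|^2\ge H^2/n$ on which the usual monotonicity formulas rest is strict on them.

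We study this question for the multi-Taub--NUT spaces \cite{Ha,GH}. By Minerbe \cite{Mi}, these are all the non-flat hyperk\"ahler ALF instantons of cyclic type. Fix $k\ge1$ and distinct points $x_1,\dots,x_k\in\R^3$, and put
\[
V_0=\sum_{i=1}^k\frac{1}{2|x-x_i|},\qquad V=1+V_0 .
\]
Let $\Pi:M^\circ\to\R^3\setminus\{x_1,\dots,x_k\}$ be the circle bundle with a connection form $\theta$ such that $d\theta=*dV$. The generator $T$ of the circle action has period $2\pi$ and $\theta(T)=1$. After adding one fixed point (a \emph{nut}) over each $x_i$, the metric
\begin{equation}\label{metric}
g=V\,dx^2+V^{-1}\theta^2
\end{equation}
becomes a smooth complete Ricci flat metric on a manifold $M$. The case $k=1$ is the Taub--NUT space. A set is called \emph{invariant} if the circle action preserves it.

For $\rho>0$ we define
\begin{equation}\label{model}
v_k(\rho)=\frac{8\pi^2}{3}\rho^3+2\pi^2k\rho^2,\qquad
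a_k(\rho)=8\pi^2\rho^2\sqrt{1+\frac{k}{2\rho}},\qquad
m_k(\rho)=4\pi^2\rho\,\frac{3k+8\rho}{k+2\rho}.
\end{equation}
When $k=1$, these are the volume, the boundary area and the total mean curvature of $\Pi^{-1}(B_\rho(x_1))$, which is a geodesic ball about the nut. Our main result is the following.

\begin{thm}\label{thm-Min}
Let $(M,g)$ be a multi-Taub--NUT space with $k$ centers. Let $\Omega\subset M$ be a bounded invariant domain with smooth outward minimizing boundary $\Sigma$, and write $|\Sigma|=a_k(\rho)$. Then
\begin{equation}\label{Min}
\int_\Sigma H\,d\mu\ge m_k(\rho).
\end{equation}
Equality holds if and only if $k=1$ and $\Omega$ is a geodesic ball about the nut.
\end{thm}

The domain may contain any number of the nuts, or none. Since $k$ is proportional to the mass of $M$ \cite{Mi2}, the following consequence is an ALF counterpart of the Minkowski inequality in the Schwarzschild manifold.

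\begin{cor}\label{cor-mass}
Under the assumptions of Theorem \ref{thm-Min},
\[
\int_\Sigma H\,d\mu+4\pi^2k>\sqrt{32\pi^2|\Sigma|}.
\]
On each multi-Taub--NUT space, $4\pi^2k$ cannot be replaced by a smaller constant.
\end{cor}

The proof of Theorem \ref{thm-Min} uses the following isoperimetric inequality. Its second part needs no symmetry.

\begin{thm}\label{thm-iso}
Let $(M,g)$ be a multi-Taub--NUT space with $k$ centers. Let $E\subset M$ be a bounded open set with $C^1$ boundary, and write $\Vol(E)=v_k(\rho)$. Assume that either
\begin{itemize}
\item[(i)] $E$ is invariant, or
\item[(ii)] $\rho^2+\frac k2\rho\ge\left(\frac{27}{16}\right)^2$.
\end{itemize}
Then
\begin{equation}\label{iso}
|\partial E|\ge a_k(\rho).
\end{equation}
Equality holds if and only if $k=1$ and $E$ is a geodesic ball about the nut.
\end{thm}

\begin{rem}
Condition (ii) holds if $\rho\ge\min\{3/2,\,6/k\}$. Hence the balls about the nut solve the isoperimetric problem in the Taub--NUT space for all volumes $v\ge 27\pi^2/2$, and the volume threshold tends to zero as $k\to\infty$. For $k\ge2$, neither $m_k(\rho)$ nor $a_k(\rho)$ can be improved at any $\rho$ by a bound depending only on $k$ and $\rho$; see \S\ref{sub-sharp}.
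\end{rem}

\begin{rem}
Two cases are not settled in this paper. We do not know whether \eqref{Min} holds without invariance, nor whether \eqref{iso} holds for non-invariant sets below the threshold in (ii).
\end{rem}

For Theorem \ref{thm-Min} we couple the total mean curvature with a bulk integral along the weak IMCF. Bulk terms play this role in \cite{BHW}, and Pan and Yang \cite{PY} combine such a term with an isoperimetric inequality to compare the flow with that of the model spheres. We use the same two ingredients. Our bulk term is the Dirichlet energy of $\log|T|$, which equals the total curvature of the hypersurface in the fiber direction. Together with the total mean curvature it satisfies a closed system of differential inequalities that is exact on the Berger spheres. For Theorem \ref{thm-iso} we split the area of $g$ into the area of a metric with $\AVR=1/k$ and the area of a circle bundle metric over flat $\R^3$.

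In \S\ref{Sec-2} we record the geometry of invariant hypersurfaces and the facts we need about the weak IMCF. In \S\ref{Sec-3} we prove Theorem \ref{thm-iso}. In \S\ref{Sec-4} we establish the monotonicity formula, deduce Theorem \ref{thm-Min} and Corollary \ref{cor-mass}, and discuss sharpness.

\section{Invariant hypersurfaces and the inverse mean curvature flow}\label{Sec-2}

\subsection{Invariant hypersurfaces}
Let $dm$ be the measure on $M^\circ$ given by $dx\wedge\theta$. Then $dv_g=V\,dm$, and $\Delta=V^{-1}\Delta_{\R^3}$ on invariant functions. At a nut the circle acts on $\mathbb C^2$ by scalar multiplication, which preserves no real hyperplane. So an invariant $C^1$ hypersurface $\Sigma$ avoids the nuts, and $\Sigma=\Pi^{-1}(S)$ for a surface $S\subset\R^3$. If $\nu_0$, $H_0$ and $d\sigma$ are the Euclidean normal, mean curvature and area element of $S$, then
\begin{equation}\label{reduction}
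|\Sigma|=2\pi\int_S\sqrt V\,d\sigma,\qquad
H=V^{-\frac12}\Big(H_0+\tfrac12\partial_{\nu_0}\log V\Big).
\end{equation}
The second formula is the first variation of the first one.

For $r\ge 2\max_i|x_i|$ we have $|\nabla_{\R^3}\log V|\le 2/r$ on $\{|x|=r\}$. Therefore
\begin{equation}\label{spheres}
H\ge \frac{1}{r\sqrt V}=\big|\nabla\log|x|\big|>0\qquad\text{on }\{|x|=r\}.
\end{equation}
These hypersurfaces form a mean convex foliation of the end, so each of them is outward minimizing. For $k=1$ and $x_1=0$ this applies to all $r>0$.

We set
\[
u=\log|T|=-\tfrac12\log V,\qquad \cB(\Omega)=2\int_\Omega|\nabla u|^2\,dv .
\]
On a hypersurface with outward normal $\nu$ we write $\kappa=\partial_\nu u$.

\begin{lem}\label{lem-B}
We have $\cB(M)=2\pi^2k$. If $\Omega$ is bounded and invariant with $C^1$ boundary, then $\cB(\Omega)=\int_{\partial\Omega}\kappa\,d\mu$.
\end{lem}

\begin{proof}
Since $V$ is harmonic, on $M^\circ$ we have
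\[
\Delta u=\frac{|\nabla_{\R^3}V|^2}{2V^3}=2|\nabla u|^2 .
\]
The flux of $\nabla u$ through $\Pi^{-1}(S)$ is $-\pi\int_S\partial_{\nu_0}\log V\,d\sigma$. It tends to $0$ on small spheres about a center and to $2\pi^2k$ on large spheres. Both claims follow from the divergence theorem.
\end{proof}

Let $h$ be the second fundamental form of an invariant hypersurface and $\mathring h$ its trace-free part. Let $h^{\rm hor}$ be the restriction of $h$ to the tangent two-plane orthogonal to $T$. This is the second fundamental form of $S$ in the quotient metric $V\,dx^2$. Its trace-free part $\mathring h^{\rm hor}$ therefore vanishes exactly at the Euclidean umbilic points of $S$.

\begin{lem}\label{lem-h}
An invariant hypersurface of class $C^1\cap W^{2,2}$ satisfies, almost everywhere,
\[
|\mathring h|^2\ge\frac32\Big(\kappa-\frac H3\Big)^2+|\mathring h^{\rm hor}|^2 .
\]
\end{lem}

\begin{proof}
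Differentiating $\langle T,\nu\rangle=0$ along $T$ and using the Killing equation gives
\[
h(T,T)=-\langle\nabla_TT,\nu\rangle=\tfrac12\partial_\nu|T|^2=\kappa|T|^2 .
\]
So $h^{\rm hor}$ has trace $H-\kappa$, and $|h|^2\ge\kappa^2+\frac12(H-\kappa)^2+|\mathring h^{\rm hor}|^2$. Subtract $H^2/3$.
\end{proof}

\subsection{The weak solution of IMCF}
By \eqref{spheres}, $\log|x|$ is a proper subsolution of the level set equation
\[
\operatorname{div}\Big(\frac{\nabla w}{|\nabla w|}\Big)=|\nabla w|
\]
outside a compact set. Hence the existence and uniqueness theory of Huisken and Ilmanen applies on $M$. We state it in dimension four.

\begin{thm}[\cite{HI}]\label{thm-HI}
Let $\Omega\subset M$ be a bounded domain with smooth boundary $\Sigma$. There is a unique proper, locally Lipschitz weak solution $w\ge0$ on $M\setminus\Omega$ with initial condition $\Omega$. Extend $w$ by zero on $\Omega$, and put $\Omega_t=\{w<t\}$, $\Sigma_t=\partial\Omega_t$ for $t>0$, and $\Omega'=\operatorname{int}\{w\le0\}$. Then:
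\begin{itemize}
\item[(1)] $\Omega'$ is the strictly minimizing hull of $\Omega$, and $\Sigma'=\partial\Omega'$ is $C^{1,1}$. Its mean curvature vanishes on $\Sigma'\setminus\Sigma$ and equals $H_\Sigma\ge0$ almost everywhere on $\Sigma'\cap\Sigma$. If $\Sigma$ is outward minimizing, then $|\Sigma'|=|\Sigma|$.
\item[(2)] Each $\Sigma_t$ is $C^{1,\alpha}$, and $|\Sigma_t|=e^t|\Sigma'|$.
\item[(3)] For almost every $t$, the weak mean curvature of $\Sigma_t$ is bounded and satisfies $H=|\nabla w|>0$ almost everywhere.
\end{itemize}
\end{thm}

By (2), (3) and elliptic regularity, almost every $\Sigma_t$ is of class $W^{2,2}$. If $\Omega$ is invariant, then so is $w$, by uniqueness. We write
\[
\cM(t)=\int_{\Sigma_t}H\,d\mu,\qquad \cM_0=\int_{\Sigma'}H\,d\mu .
\]
The next result is the case $p=\alpha=1$ of the monotonicity formula of Benatti, Pluda and Pozzetta, in a Ricci flat four-manifold, applied to the flow starting from $\Omega'$.

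\begin{thm}[{\cite[Theorem 1.1]{BPP}}]\label{thm-BPP}
For every nonnegative Lipschitz function $\phi$ with compact support in $[0,\infty)$,
\begin{equation}\label{BPP}
\int_0^\infty\phi\int_{\Sigma_t}\frac{|\mathring h|^2}{H}\,d\mu\,dt\le\phi(0)\cM_0+\int_0^\infty\Big(\phi'+\frac23\phi\Big)\cM\,dt .
\end{equation}
\end{thm}

\section{The isoperimetric inequality}\label{Sec-3}

We compare $g$ with the metrics
\[
g_0=V_0\,dx^2+V_0^{-1}\theta^2,\qquad g_\alpha=dx^2+\alpha^2\theta^2\quad(0<\alpha<1).
\]
The metric $g_0$ extends over the nuts to the complete Ricci flat metric of Gibbons and Hawking \cite{GH}. It is asymptotic to $\R^4/\mathbb Z_k$, so $\AVR=1/k$, and it is bi-Lipschitz to $g$ on bounded sets. The metric $g_\alpha$ is only used on $M^\circ$.

Throughout this section, $E$ is a bounded open set with $C^1$ boundary. We denote by $P_0(E)$ and $P_\alpha(E)$ the areas of $\partial E\cap M^\circ$ in the two metrics.

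\begin{lem}\label{lem-split}
If $\alpha,\gamma>0$ and $\alpha^2+\gamma^2=1$, then $|\partial E|\ge\gamma P_0(E)+P_\alpha(E)$.
\end{lem}

\begin{proof}
Let $f$ be a local defining function of $\partial E$. Let $X$ be the Euclidean norm of the horizontal part of $df$, and $Y=|Tf|$. In any metric the area element is $|df|\,dv/df$. For $g$, $g_0$ and $g_\alpha$, the density of $|df|\,dv$ with respect to $dm$ is respectively
\[
\sqrt V\sqrt{X^2+V^2Y^2},\qquad \sqrt{V_0}\sqrt{X^2+V_0^2Y^2},\qquad\sqrt{\alpha^2X^2+Y^2}.
\]
By the Cauchy--Schwarz inequality,
\[
\gamma\sqrt{V_0}\sqrt{X^2+V_0^2Y^2}+\sqrt{\alpha^2X^2+Y^2}
\le\sqrt{V_0+1}\,\sqrt{X^2+(\gamma^2V_0^2+1)Y^2}.
\]
Since $V_0+1=V$ and $\gamma^2V_0^2+1\le V^2$, the lemma follows.
\end{proof}

To estimate $P_\alpha$ we use the solution of the isoperimetric problem in a flat cylinder.

\begin{thmC}[\cite{PR}]
In the Riemannian product of $\R^3$ with a circle, isoperimetric regions exist for every volume. Each is a round ball, or the product of a ball of $\R^3$ with the circle.
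\end{thmC}

Let $\tau(x)\in[0,2\pi]$ be the $\theta$-length of $E\cap\Pi^{-1}(x)$. We define $r,s>0$ by
\begin{equation}\label{rs}
\int_{\R^3}\tau\,dx=\frac{8\pi^2}{3}r^3,\qquad \int_{\R^3}\tau V_0\,dx=2\pi^2ks^2 .
\end{equation}

\begin{lem}\label{lem-Steiner}
If $E$ is invariant, or if $r\ge\frac{27}{16}\alpha$, then $P_\alpha(E)\ge8\pi^2\alpha r^2$.
\end{lem}

\begin{proof}
If $E=\Pi^{-1}(F)$, then $P_\alpha(E)=2\pi\alpha|\partial F|$ and $|F|=\frac43\pi r^3$. The claim is the isoperimetric inequality in $\R^3$.

In general we use Steiner symmetrization along the fibers (compare \cite{MHH}). Let $G=\{0<\tau<2\pi\}$. Take a smooth vector field $Z$ and a continuous function $\eta\ge0$, both compactly supported in $\R^3\setminus\{x_1,\dots,x_k\}$, with $|Z|^2+\eta^2\le1$. We work in the metric $g_\alpha$. The horizontal lift $\tilde Z$ has divergence $\operatorname{div}Z$. The Jacobian of $\Pi|_{\partial E}$ is the length of the vertical part $\nu^{\rm v}$ of the normal. Every fiber over $G$ meets $\partial E$ at least twice. Hence
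\[
P_\alpha(E)\ge\int_{\partial E}\big(\langle\tilde Z,\nu\rangle+\eta|\nu^{\rm v}|\big)
\ge\alpha\int_{\R^3}\tau\operatorname{div}Z\,dx+2\int_G\eta\,dx .
\]
Take the supremum over $Z$ and $\eta$. Since $\tau$ is bounded, the points $x_i$ are removable. We find that $\tau$ has bounded variation and
\[
P_\alpha(E)\ge\int_G\sqrt{4+\alpha^2|\nabla\tau|^2}\,dx+\alpha|D^s\tau|(\R^3),
\]
where $D^s\tau$ is the singular part of $D\tau$. By the area formula for the subgraph of a $BV$ function, the right side is the perimeter of
\[
E^\sharp=\{(x,y):|y|<\alpha\tau(x)/2\}\subset\R^3\times(\R/2\pi\alpha\mathbb Z).
\]

The set $E^\sharp$ has the same volume as the product of $B_r$ with the circle. That product has perimeter $8\pi^2\alpha r^2$, and its ratio $(\text{perimeter})^4/(\text{volume})^3$ is $216\pi^2\alpha/r$. For a round ball the ratio is $128\pi^2$. So if $r\ge\frac{27}{16}\alpha$, Theorem C shows that the product is isoperimetric, and the claim follows.
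\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-iso}]
Since $0\le\tau\le2\pi$ and $|x-x_i|^{-1}$ decreases away from $x_i$, we have
\[
\int_{\R^3}\frac{\tau\,dx}{2|x-x_i|}\le2\pi\int_{B_r(x_i)}\frac{dx}{2|x-x_i|}=2\pi^2r^2 .
\]
Equality holds only if $\tau=2\pi\mathbf 1_{B_r(x_i)}$ almost everywhere. Summing over $i$ gives $s\le r$. The centers are distinct, so $s=r$ forces $k=1$ and $E=\Pi^{-1}(B_r(x_1))$.

The volume of $E$ is the sum of the two integrals in \eqref{rs}. Therefore
\begin{equation}\label{r3}
r^3=\rho^3+\tfrac34k(\rho^2-s^2),
\end{equation}
and $s\le r$ implies $s\le\rho\le r$. Put $R=\sqrt{\rho^2+k\rho/2}$, so that $a_k(\rho)=8\pi^2\rho R$. By \eqref{r3} and the concavity of $y\mapsto y^{2/3}$,
\[
r^2\le\rho^2+\frac{2}{3\rho}(r^3-\rho^3)=R^2-\frac{ks^2}{2\rho}.
\]
We may thus choose
\[
\alpha=\frac rR<1,\qquad\gamma=\sqrt{1-\alpha^2}\ge\frac sR\sqrt{\frac{k}{2\rho}} .
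\]
Condition (ii) says that $r/\alpha=R\ge27/16$. So Lemma \ref{lem-Steiner} applies under either (i) or (ii).

The $g_0$-volume of $E$ is $2\pi^2ks^2$. Theorem B, which extends to sets of finite perimeter by approximation, gives
\[
P_0(E)\ge\Big(\frac{128\pi^2}{k}\Big)^{\frac14}(2\pi^2ks^2)^{\frac34}=8\pi^2\sqrt{\frac k2}\,s^{\frac32}.
\]
Let $\sigma=s/\rho\in(0,1]$. Lemma \ref{lem-split}, Lemma \ref{lem-Steiner} and \eqref{r3} yield
\[
\frac{|\partial E|}{8\pi^2}\ge\frac1R\Big(r^3+\frac{k s^{5/2}}{2\sqrt\rho}\Big)
=\rho R+\frac{k\rho^2}{4R}\big(1-3\sigma^2+2\sigma^{\frac52}\big).
\]
The last bracket is strictly decreasing on $(0,1]$ and vanishes at $\sigma=1$. This proves \eqref{iso}.

If equality holds, then $s=\rho=r$, so $k=1$ and $E$ is a ball about the nut. Such balls give equality by \eqref{reduction}.
\end{proof}

\section{Proof of Theorem \ref{thm-Min} and Corollary \ref{cor-mass}}\label{Sec-4}

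Let $\Omega$ be a bounded invariant domain with smooth boundary, and let $\Sigma_t$ be the weak flow of Theorem \ref{thm-HI}. We write $\cB(t)=\cB(\Omega_t)$ and define $\rho=\rho(t)$, $t\ge0$, by
\[
a_k(\rho(t))=e^t|\Sigma'|,\qquad \rho_0=\rho(0).
\]

\subsection{Monotonicity along the IMCF}
Put
\[
\beta=\frac{k\rho}{k+2\rho},\qquad \ell=4\rho-\beta,\qquad\lambda=\frac\beta\ell .
\]
Then $1/\beta=1/\rho+2/k$ and $m_k(\rho)=4\pi^2\ell$. Differentiating $\log a_k(\rho(t))$ in $t$ gives
\begin{equation}\label{ode}
\rho'=\frac{2\rho^2}{\ell},\qquad\beta'=\frac{2\beta^2}{\ell},\qquad
\frac{d}{dt}v_k(\rho)=\frac{a_k(\rho)^2}{m_k(\rho)} .
\end{equation}
For a constant $c$ we introduce the weights
\begin{equation}\label{pq}
p=\frac1\rho-\frac{c}{4\rho^2},\qquad
q=\frac2k-c\Big(\frac1{\beta^2}-\frac1{4\rho^2}\Big),\qquad D=\frac32p+2q .
\end{equation}
We fix $c$ by requiring $q(0)=0$.

\begin{lem}\label{lem-pq}
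We have $p>0$ for $t\ge0$, and $0<q<2/k$ for $t>0$. Moreover,
\begin{equation}\label{adjoint}
p'+\frac p2=-D\lambda^2,\qquad p-q'=2D\lambda,
\end{equation}
and
\begin{equation}\label{const}
p\,m_k(\rho)-4\pi^2\beta q=p(0)\,m_k(\rho_0)\qquad\text{for all }t\ge0 .
\end{equation}
\end{lem}

\begin{proof}
The function
\[
\frac1{\beta^2}-\frac1{4\rho^2}=\frac{3}{4\rho^2}+\frac{4}{k\rho}+\frac4{k^2}
\]
is strictly decreasing in $\rho$ and larger than $4/(k\rho)$. Hence $0<c<\rho_0/2$, and the inequalities for $p$ and $q$ follow.

The equations \eqref{adjoint} are linear in $(p,q)$, so it suffices to check the two parts of \eqref{pq} separately, using \eqref{ode}. For $p=1/\rho$ and $q=2/k=1/\beta-1/\rho$ we obtain
\[
D=\frac{\ell}{2\rho\beta},\qquad p'+\frac p2=-\frac{\beta}{2\rho\ell},\qquad p-q'=\frac1\rho .
\]
For $p=1/(4\rho^2)$ and $q=1/\beta^2-1/(4\rho^2)$ we obtain
\[
D=\frac{\ell(4\rho+\beta)}{8\rho^2\beta^2},\qquad
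p'+\frac p2=-\frac{4\rho+\beta}{8\rho^2\ell},\qquad
p-q'=\frac{4\rho+\beta}{4\rho^2\beta}.
\]
In both cases \eqref{adjoint} holds. Finally, $p\ell-q\beta=4\rho p-\beta(p+q)=3+2c/k$ is constant. As $q(0)=0$, this gives \eqref{const}.
\end{proof}

For almost every $t>0$ we define
\begin{equation}\label{E}
\cE(t)=\int_{\Sigma_t}\frac{D(\kappa-\lambda H)^2+p\,|\mathring h^{\rm hor}|^2+2q\,|\nabla^\top u|^2}{H}\,d\mu\ \ge0,
\end{equation}
where $\nabla^\top$ is the tangential gradient.

\begin{prop}\label{prop-mono}
For almost every $t>0$,
\begin{equation}\label{mono}
p(t)\cM(t)-q(t)\cB(t)+\int_0^t\cE\,ds\le p(0)\cM_0 .
\end{equation}
\end{prop}

\begin{proof}
Set
\[
J_1=\int_{\Sigma_t}\frac{\kappa^2}{H}\,d\mu,\qquad
J_2=\int_{\Sigma_t}\frac{|\mathring h^{\rm hor}|^2}{H}\,d\mu,\qquad
J_3=\int_{\Sigma_t}\frac{|\nabla^\top u|^2}{H}\,d\mu .
\]
By the coarea formula and Lemma \ref{lem-B}, the functions $\cM$, $J_1$ and $J_3$ are locally integrable on $[0,\infty)$. Lemmas \ref{lem-B} and \ref{lem-h} give
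\[
\int_{\Sigma_t}\frac{|\mathring h|^2}{H}\,d\mu\ge\frac32J_1-\cB+\frac16\cM+J_2 .
\]
Let $\chi\ge0$ be Lipschitz with compact support in $[0,\infty)$ and $\chi(0)=1$. Taking $\phi=\chi p$ in \eqref{BPP}, we get
\begin{equation}\label{first}
\int_0^\infty\chi\Big[\frac32pJ_1-p\cB-\Big(p'+\frac p2\Big)\cM+pJ_2\Big]dt\le p(0)\cM_0+\int_0^\infty\chi'p\cM\,dt .
\end{equation}

Next, $\chi q$ is nonnegative and vanishes at $0$. We apply the coarea formula on $\{\nabla w\ne0\}$, discard the rest of $M$, and then use Fubini's theorem:
\begin{equation}\label{second}
\int_0^\infty2\chi q\,(J_1+J_3)\,dt\le2\int_M(\chi q)(w)\,|\nabla u|^2\,dv=-\int_0^\infty(\chi q)'\,\cB\,dt .
\end{equation}

We add \eqref{first} and \eqref{second} and move the term $-\chi q'\cB$ to the left. By \eqref{adjoint}, the coefficient of $\chi$ on the left is
\[
D\big(J_1-2\lambda\cB+\lambda^2\cM\big)+pJ_2+2qJ_3=\cE .
\]
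Thus
\[
\int_0^\infty\chi\,\cE\,dt-\int_0^\infty\chi'\,(p\cM-q\cB)\,dt\le p(0)\cM_0 .
\]
Let $\chi$ equal $1$ on $[0,t]$ and decrease linearly to $0$ on $[t,t+\varepsilon]$. As $\varepsilon\to0$ we obtain \eqref{mono} at every Lebesgue point $t$ of $p\cM-q\cB$.
\end{proof}

\subsection{Proof of the Minkowski inequality}
We now let $t\to\infty$. The isoperimetric inequality takes the place of an asymptotic analysis of the flow.

\begin{prop}\label{prop-limit}
We have
\begin{equation}\label{deficit}
p(0)\big(\cM_0-m_k(\rho_0)\big)\ge\int_0^\infty\cE\,dt .
\end{equation}
\end{prop}

\begin{proof}
Suppose not. Then for some $t_0$,
\[
\delta:=\int_0^{t_0}\cE\,dt-p(0)\big(\cM_0-m_k(\rho_0)\big)>0 .
\]
Subtract \eqref{const} from \eqref{mono} and use $\cB\le2\pi^2k$. For almost every $t>t_0$ this gives
\[
p\,\big(\cM-m_k(\rho)\big)\le q\,\big(2\pi^2k-4\pi^2\beta\big)-\delta .
\]
As $t\to\infty$ we have $\beta\to k/2$ and $p\,m_k(\rho)\to16\pi^2$, while $q$ stays bounded. So there are $\varepsilon>0$ and $t_1$ such that $\cM\le(1-\varepsilon)m_k(\rho)$ for almost every $t>t_1$.

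By the coarea formula, the Cauchy--Schwarz inequality and \eqref{ode},
\[
\Vol(\Omega_t)\ge\int_{t_1}^t\int_{\Sigma_s}\frac{d\mu}{H}\,ds
\ge\int_{t_1}^t\frac{|\Sigma_s|^2}{\cM(s)}\,ds
\ge\frac{v_k(\rho(t))-v_k(\rho(t_1))}{1-\varepsilon}.
\]
On the other hand, $\Omega_t$ is invariant and $|\Sigma_t|=a_k(\rho(t))$. Hence $\Vol(\Omega_t)\le v_k(\rho(t))$ by Theorem \ref{thm-iso}(i). For large $t$ these two bounds contradict each other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Min}]
Since $\Sigma$ is outward minimizing, we have $H\ge0$ and $|\Sigma|=|\Sigma'|=a_k(\rho_0)$. Theorem \ref{thm-HI}(1) and Proposition \ref{prop-limit} give
\[
\int_\Sigma H\,d\mu\ge\cM_0\ge m_k(\rho_0).
\]

Suppose that equality holds. Then $\cE=0$ almost everywhere. By \eqref{E}, for almost every $t$ the surface $S_t=\Pi(\Sigma_t)$ has three properties: $V$ is constant on each of its components, $\kappa=\lambda H>0$ almost everywhere, and almost every point is umbilic.

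Choose such a $t$ so large that $S_t$ lies outside a ball which contains all the centers and outside of which $\nabla V\neq0$. A component of $S_t$ is then a smooth, closed, totally umbilical surface, hence a round sphere, with center $x_0$ say. It encloses all the centers, since otherwise it encloses none and $V$ would be constant inside it. The function $V_0$ is constant on this sphere, harmonic outside it and zero at infinity. So it is a multiple of $|x-x_0|^{-1}$ there. By unique continuation, $k=1$.

The level sets of $V$ are now the spheres about $x_1$. For almost every $t$, the surface $S_t$ is a finite union of such spheres. As $\kappa>0$, the outward normal of each of them points away from $x_1$, so there is only one. Thus $\Omega_t$ is a ball about the nut for almost every $t$, and so is $\Omega'$. Its boundary has positive mean curvature, so $\Sigma'\subset\Sigma$ by Theorem \ref{thm-HI}(1). Since $|\Sigma'|=|\Sigma|$, we conclude that $\Omega=\Omega'$.

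Conversely, when $k=1$ the balls about the nut are outward minimizing by \eqref{spheres} and give equality by \eqref{reduction}.
\end{proof}

\begin{rem}
Proposition \ref{prop-limit} does not require $\Sigma$ to be outward minimizing. So every bounded invariant domain with smooth boundary satisfies $\int_\Sigma\max\{H,0\}\,d\mu\ge m_k(\rho_0)$, where $a_k(\rho_0)$ is the perimeter of its strictly minimizing hull.
\end{rem}

\subsection{Sharpness}\label{sub-sharp}
For $r>2\max_i|x_i|$, let $\Sigma(r)=\{|x|=r\}$. It is invariant, and outward minimizing by \eqref{spheres}. By \eqref{reduction} and Lemma \ref{lem-B},
\begin{equation}\label{test}
\int_{\Sigma(r)}H\,d\mu=16\pi^2r-\cB(\{|x|<r\}).
\end{equation}
Fix $r=\rho$ and let all the centers tend to the origin. The enclosed volume, the area and the total mean curvature of $\Sigma(\rho)$ then converge to $v_k(\rho)$, $a_k(\rho)$ and $m_k(\rho)$. Hence \eqref{Min} and \eqref{iso} are optimal in the class of spaces with $k$ centers.

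\begin{proof}[Proof of Corollary \ref{cor-mass}]
Since $\beta<k/2$, Bernoulli's inequality gives
\[
m_k(\rho)+4\pi^2k>16\pi^2\rho+2\pi^2k\ge16\pi^2\rho\Big(1+\frac{k}{2\rho}\Big)^{\frac14}=\sqrt{32\pi^2a_k(\rho)} .
\]
The inequality now follows from Theorem \ref{thm-Min}.

For the optimality, fix the centers and let $r\to\infty$. By \eqref{test} and Lemma \ref{lem-B}, the total mean curvature of $\Sigma(r)$ is $16\pi^2r-2\pi^2k+o(1)$. By \eqref{reduction}, $|\Sigma(r)|=8\pi^2r^2+2\pi^2kr+O(1)$. Therefore
\[
\sqrt{32\pi^2|\Sigma(r)|}-\int_{\Sigma(r)}H\,d\mu\longrightarrow4\pi^2k . \qedhere
\]
\end{proof}

\end{document}
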